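\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{microtype}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tL}{\widetilde{\Lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\title{Finiteness of Singular Orbits without Kneser Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li's theorem that the singular orbits and degeneracy curves of pseudo-Anosov flows on a closed atoroidal 3-manifold lie in finitely many isotopy classes. The proof does not use Gabai's Kneser normal form theorem. It works with any triangulation of any closed 3-manifold.
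\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give an elementary proof that a closed 3-manifold $M$ determines the singular orbits of its pseudo-Anosov flows up to finitely many possibilities. The main step is to find a short curve on an annulus by coloring its intersections with the edges of a triangulation black and white.

A pseudo-Anosov flow has finitely many closed orbits along which its stable foliation branches into three or more prongs. Locating these orbits, and the degeneracy curves that record how the prongs twist, is a first step toward the following conjecture.

\begin{conjecture}[The Finiteness Conjecture]
The transitive Anosov and pseudo-Anosov flows on a closed 3-manifold form finitely many orbit equivalence classes.
\end{conjecture}

Li \cite[Theorem A]{Li} took this step for atoroidal $M$. That theorem is used by Barthelm\'e--Tsang--Zung \cite{BTZ} for flows without perfect fits, by Bowden--Colin \cite{BC} for flows on hyperbolic manifolds whose singular orbits have atoroidal complement, and by Gabai--Li \cite{GL} in their proof of the conjecture for hyperbolic manifolds. We reprove it in the following form, in which $M$ need not be atoroidal or orientable.

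\begin{customthm}{A}\label{main}
Let $M$ be a closed 3-manifold. For a pseudo-Anosov flow on $M$, let $\gamma$ be its link of singular orbits and $\delta$ its link of degeneracy curves. As the flow varies, the pairs $(\gamma,\delta)$ lie in finitely many isotopy classes.
\end{customthm}

The only earlier proof we know of is the one in \cite{Li}. It starts from a deep theorem of Gabai \cite[Corollary 6.21]{Gabai}: a closed orientable atoroidal 3-manifold has a single triangulation with respect to which all nowhere dense essential laminations can be normalized. Gabai's proof analyzes infinite sequences of normalizing isotopies, following Brittenham \cite{Brittenham}, and finds the triangulation by a compactness argument. Li then cuts the guts of the normalized stable lamination into blocks, removes product blocks by an algorithm with several cases, and concludes with the JSJ decomposition.

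We keep the last step, but we use neither Gabai's theorem nor the guts. Since our triangulation is arbitrary, the proof also gives an effective bound, in the direction of the questions in \cite[Section 5]{Li}.

\begin{customthm}{B}\label{effective}
Let $\tau$ be a triangulation of a closed orientable 3-manifold, with $t$ tetrahedra. The link of degeneracy curves of any pseudo-Anosov flow is isotopic to a link in the 2-skeleton of $\tau$ made of at most $96t$ normal arcs.
\end{customthm}

\subsection*{Idea of the proof}
Splitting the stable foliation opens each singular orbit into a bundle of ideal polygons. Lift this bundle to the universal cover and take two adjacent boundary leaves $P$ and $Q$. Wherever an edge of the triangulation crosses $P$, follow it through the bundle. Color the crossing black if the edge comes out through $Q$, and white otherwise. The leaf $P$ covers an annulus that is black at one end and, because there are at least three prongs, white at the other. So the frontier between the colors contains an essential loop. Where the leaves meet the faces in normal arcs, the color can change along at most six arcs in each face, so there the frontier is short.

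The new point is that very little has to be normalized. By a parity argument, an essential part of the frontier is tied to a tetrahedron that meets three boundary leaves of the lifted bundle or has a vertex inside it. There are finitely many such tetrahedra up to deck transformations, and we only need normal arcs within a fixed distance of them. We get this by minimizing one integer.

Several ingredients are borrowed. Counting the pieces that are not parallel to their neighbors is Kneser's idea \cite{Kneser}, and it is also the source of finiteness in \cite{Li}; see \cite{GK} for an earlier use of normal form to control guts. The edge move in Lemma \ref{normal} is the usual one from normal surface theory \cite{Haken}, and the parity argument is modeled on Sperner's lemma. Cores of annuli are also found inside separating 1-manifolds in \cite[Section 9]{LP}.

\subsection*{Outline of the paper}
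Section \ref{sec:prelim} states the standard facts that we use. We prove Theorem \ref{main} in Section \ref{sec:proof} and read off Theorem \ref{effective} in Section \ref{sec:effective}. Section \ref{sec:questions} contains two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pseudo-Anosov Flows}
We use topological pseudo-Anosov flows, as in \cite{BM,Li}, and we do not assume transitivity. Each singular orbit has $p\geq 3$ prongs. Its local stable half-leaves meet the boundary of a small tubular neighborhood in its \emph{degeneracy curves}.

Splitting the stable foliation along its singular leaves gives an essential lamination $\Lambda$. By also splitting countably many nonsingular leaves if necessary, we make $\Lambda$ nowhere dense. Let $\tL$ be its lift to the universal cover $\tM$. We need the following basic properties; see \cite{GO} and \cite[Chapter 6]{Calegari}.

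\begin{enumerate}
\item[(L1)] We have $\tM\cong\R^3$. Each leaf of $\tL$ is a properly embedded plane and meets each lamination chart in at most one plaque.
\item[(L2)] A $p$-pronged orbit opens into a complementary region which, together with its boundary leaves, is the mapping torus of a symmetry of the regular ideal $p$-gon. These \emph{polygon bundles} are disjoint and $\pi_1$-injective. Their cusps become arbitrarily thin in $M$. Up to an isotopy of $M$, the centers of the polygons sweep out $\gamma$, and symmetrically placed points, one in each cusp, sweep out $\delta$.
\end{enumerate}

By a \emph{boundary leaf} we always mean a boundary leaf of a polygon bundle. It is an open annulus, or possibly an open M\"obius band if $M$ is nonorientable. A \emph{gap} is a lift $C\subset\tM$ of a polygon bundle, including its $p$ boundary planes, which we call its \emph{walls}. By (L1), $\tM\setminus C$ has one component $H_P$ behind each wall $P$.

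\subsection{Normal Arcs}
Triangulations are smooth and simplicial, and covers of $M$ carry the lifted triangulation. We write $\tau^k$ for the $k$-skeleton of $\tau$. The \emph{dual graph} has a vertex for each tetrahedron and an edge for each face. An arc in a face is \emph{normal} if its ends lie on different edges.

\begin{definition}
A triangulation is in \emph{general position} if its vertices miss $\Lambda$, its edges are transverse to $\Lambda$, and its faces are transverse to the boundary leaves.
\end{definition}

This can always be arranged by an isotopy. Make $\tau$ transverse to a branched surface carrying $\Lambda$, squeeze $\Lambda$ into a thin neighborhood of the branched surface, and perturb the faces using Sard's theorem.

In general position, a wall meets each edge in finitely many points, which we call \emph{nodes}. It meets each face in finitely many closed curves and \emph{arcs} between nodes. It meets the boundary of each tetrahedron in finitely many disjoint \emph{circles}. Each arc lies on exactly two circles, one for each adjacent tetrahedron.

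\subsection{Seifert Submanifolds}
Seifert fibrations are allowed to have orientation-reversing fibers. We use the following standard form of the JSJ decomposition.

\begin{theorem}[Jaco--Shalen \cite{JS}, Johannson \cite{Johannson}, Bonahon--Siebenmann \cite{BS}]\label{jsj}
Let $E$ be a compact connected $P^2$-irreducible 3-manifold whose boundary is a nonempty union of incompressible tori and Klein bottles. There is a compact submanifold $\Sigma\subset E$, with a fixed Seifert fibration, that has the following property. Let $X\subset E$ be a compact Seifert fibered submanifold such that $\partial X$ is incompressible in $E$ and each component of the base orbifold has negative Euler characteristic. Then the inclusion of $X$ is isotopic to an embedding into $\Sigma$ that takes fibers to fibers.
\end{theorem}

This is the enclosing property of the characteristic submanifold $\Sigma$, combined with the facts that $\partial X$ can be made vertical in $\Sigma$ and that the fibration of $X$ is unique up to isotopy. See \cite[Chapters VI and IX]{Jaco} for the orientable case and \cite{BS} for the general case.

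\section{Finiteness of Singular Orbits}\label{sec:proof}

Fix a closed connected 3-manifold $M$ and any triangulation $\tau$ of it, with $t$ tetrahedra and hence $2t$ faces. Consider a pseudo-Anosov flow on $M$ with at least one singular orbit, and put $\tau$ in general position with respect to its lamination $\Lambda$. We begin by marking out where we will need normal arcs.

\begin{definition}
Let $C$ be a gap. A tetrahedron of $\tM$ is \emph{central} for $C$ if it has a vertex in $C$, or if the union of its edges meets at least three walls of $C$. A tetrahedron is \emph{near} $C$ if it lies within distance $24t$, in the dual graph, of one that is central for $C$.
\end{definition}

\begin{lemma}\label{finite}
Each tetrahedron of $\tM$ is near only finitely many gaps.
\end{lemma}

\begin{proof}
It suffices to show that a tetrahedron $\sigma$ is central for finitely many gaps. At most four gaps contain a vertex of $\sigma$. Cover $\sigma\cap\tL$ by finitely many lamination charts $D^2\times[0,1]$ whose tops and bottoms miss $\tL$, and mark one point on each top and each bottom. By (L1), a wall $P$ that meets a chart separates its two marked points, so $H_P$ contains one of them. Thus if $\sigma$ meets three walls of $C$, some three marked points lie in three different components of $\tM\setminus C$.

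A triple of points has this property for at most one gap. Indeed, any other gap $C'$ lies in a single component $H_P$ of $\tM\setminus C$, and then $\tM\setminus H_P$ is connected, misses $C'$, and contains two of the three points. There are finitely many triples, so the lemma follows.
\end{proof}

Choose one lift $\sigma$ of each tetrahedron of $\tau$, and define the \emph{weight}
\[
w(\tau)=\sum_{\sigma}\ \sum_{C\,:\ \sigma\text{ is near }C}\#(\sigma^1\cap\partial C).
\]
It does not depend on the lifts, and it is finite by Lemma \ref{finite}. Keeping $\Lambda$ fixed, isotope $\tau$ to have the least weight among all general positions. We keep this position from now on.

\begin{lemma}\label{normal}
If $\sigma$ is near $C$, then each circle of $\partial\sigma\cap\partial C$ meets each edge at most once. In particular, it has at most four arcs, and they are normal.
\end{lemma}

\begin{proof}
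Suppose that such a circle $\alpha$, lying on the wall $P$, meets an edge $e$ more than once. Choose $x,y\in\alpha\cap e$ consecutive along $e$. Between $x$ and $y$, the edge lies in one of the two disks of $\partial\sigma\setminus\alpha$. Just beyond $x$ and just beyond $y$ it lies in the other disk, and so on one and the same side of $P$.

Take a subarc of $\alpha$ from $x$ to $y$. Slide its interior along $P$ slightly into the interior of $\sigma$. Then push it slightly off $P$ toward the side just found, keeping its ends on $e$. Since $\Lambda$ is nowhere dense, we can arrange that the resulting arc $\beta$ misses $\tL$. Its ends bound an interval $I\subset e$ containing $x$ and $y$.

The arc $\beta$ is parallel into $\partial\sigma$, so it is unknotted in the ball $\sigma$. Hence $\beta\cup I$ bounds a disk in $\sigma$ that meets $\partial\sigma$ only in $I$. It does not matter whether this disk meets $\tL$. Since $\sigma$ embeds in $M$, pushing $I$ across the disk gives an isotopy of $\tau$ that replaces $I$ by $\beta$ and leaves the rest of $\tau^1$ in place. Round the two corners and perturb the faces to restore general position.

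No vertex has moved, and the intersection of each lifted edge with $\tL$ is a subset of what it was. So no tetrahedron has become central for, or near, a new gap, and no term of the weight has increased. The term for $\sigma$ and $C$ has either lost the points $x,y$ or disappeared. This contradicts minimality.

Finally, a circle meeting each edge at most once has at most one arc in each of the four faces.
\end{proof}

\begin{definition}
Let $v$ be a node on a wall of $C$, and follow its edge from $v$ into $C$. The \emph{label} of $v$ is the wall through which the edge first leaves $C$, or the symbol $*$ if it reaches a vertex first. An arc of $\partial C$ is \emph{special} if it lies in a face of a tetrahedron near $C$ and its two ends have different labels.
\end{definition}

\begin{lemma}\label{count}
Each face of $\tM$ contains at most six special arcs, counting all gaps together. So the special arcs project to at most $12t$ arcs in $M$.
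\end{lemma}

\begin{proof}
Special arcs are normal, so it suffices to show that no three of them cut off the same corner of a face $\Delta$. Suppose three do. Let $a\subset\partial C$ be the middle one, and let $b$ be the one lying on the same side of $a$ as $C$ does. Follow the two edges from the ends of $a$ into $C$. They leave $C$ at nodes $x$ and $y$, no later than the ends of $b$.

The arc of $\Delta\cap\partial C$ starting at $x$ is normal by Lemma \ref{normal}, and it cannot cross $a$ or $b$. So it ends on the edge containing $y$, at or beyond $y$. In the same way, the arc starting at $y$ ends at or beyond $x$. These two arcs cannot cross, so they coincide. Thus $x$ and $y$ lie on the same wall, and $a$ is not special.
\end{proof}

Consider the circles of $\partial\sigma\cap\partial C$ that contain a special arc, for all gaps $C$ and all $\sigma$ near $C$. Let $Z\subset\tau^2$ be the union of their projections to $M$. By Lemmas \ref{normal} and \ref{count}, $Z$ is a graph made of at most $12t\cdot2\cdot4=96t$ normal arcs.

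\begin{lemma}\label{loop}
Every boundary leaf $L$ contains an essential simple closed curve that lies in $Z$.
\end{lemma}

\begin{proof}
Let $P$ be a lift of $L$. It is a wall of a gap $C$; let $Q$ be an adjacent wall. The deck transformations preserving every wall of $C$ form an infinite cyclic group $\langle g\rangle$. Put
\[
A=P/\langle g\rangle\ \subset\ W=\tM/\langle g\rangle .
\]
Then $A$ is an open annulus covering $L$ with degree at most two, and $\pi_1A\to\pi_1W$ is an isomorphism. Labels and the notions of central, near and special are invariant under $g$, so they make sense in $W$. Let $\Gamma$ be the intersection of $A$ with the 2-skeleton of $W$.

\smallskip
\noindent\emph{Step 1: The frontier between the colors is essential.}
Color a node of $A$ \emph{black} if its label is $Q$, and \emph{white} otherwise. Call an arc \emph{mixed} if its ends have different colors. The edges of $\tau$ are compact and transverse to $\Lambda$, and the cusps become arbitrarily thin. So an edge that enters a cusp far enough out crosses it to the opposite wall. One end of $A$ runs into the cusp between $P$ and $Q$. The other runs into the cusp between $P$ and its other neighbor, which is not $Q$ because $p\geq3$. Hence the nodes far out in the first end are black, those far out in the second are white, and there are finitely many mixed arcs.

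On each circle of $A\cap\partial\sigma$ that has both colors, the midpoints of the mixed arcs cut the circle into black and white stretches. Push the interior of each black stretch slightly into $\sigma$ along $A$. As $\sigma$ varies, these paths join up to form a closed 1-manifold $F\subset A$. It meets $\Gamma$ exactly at the midpoints of the mixed arcs, and crosses it there.

A loop in $A\setminus\Gamma$ lies in one tetrahedron, so it is inessential in $A$. Therefore every compact essential subannulus of $A$ is crossed by a path in $\Gamma$. Taking a large subannulus, we find a path in $\Gamma$ from a white node to a black node which begins and ends beyond $F$, in opposite ends of $A$. It changes color an odd number of times, so it crosses $F$ an odd number of times. Thus
\[
[F]\neq0\quad\text{in }H_1(A;\Z/2)=H_1(W;\Z/2).
\]

\smallskip
\noindent\emph{Step 2: An essential part of the frontier is near $C$.}
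Each component of $F$ is homotopic to the closed walk in the dual graph of $W$ given by the faces it crosses. Let $G$ be the subgraph formed by these walks. For some component $G_0$ of $G$, the union $F_0$ of the components of $F$ that walk in $G_0$ is nonzero in $H_1(W;\Z/2)$. So $F_0$ crosses some face $\Delta$ an odd number of times. The rest of $F$ misses $\Delta$. Hence $\Delta$ contains an odd number of mixed arcs, and $\partial\Delta$ contains an odd number of black nodes.

We claim that a tetrahedron $\sigma_0$ containing $\Delta$ is central for $C$. Suppose not, and lift to $\tM$. The loop $\partial\Delta$ contains a black node, so it meets $P$ and $Q$. It then meets no other wall of $C$, and it has no vertex in $C$. So its black nodes correspond bijectively to its passages between $H_P$ and $H_Q$. A loop makes an even number of such passages, which proves the claim.

Every edge of $G$ is dual to a face containing a mixed arc. If an endpoint of the edge is near $C$, that arc is special. Since $A\to L$ has degree at most two, Lemma \ref{count} shows that at most $24t$ edges of $G$ have an endpoint near $C$. If some vertex of $G_0$ had distance more than $24t$ from $\sigma_0$ in $G_0$, then the first $24t+1$ edges of a shortest path to it would all have an endpoint near $C$. Hence every vertex of $G_0$ is near $C$.

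It follows that every circle used to build $F_0$ projects into $Z$. Some component of $F_0$ is essential in $A$, and it can be pushed back onto these circles. So the graph $Z\cap L$ contains a loop that is essential in $L$, and therefore an embedded cycle that is essential in $L$.
\end{proof}

It remains to recover the singular orbits from these curves. As in \cite{Li}, we use the JSJ decomposition of their complement. We count fibers rather than tori, since a Seifert piece can contain infinitely many isotopy classes of essential tori.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be the link formed by one curve from Lemma \ref{loop} on each boundary leaf. It consists of at most $96t$ normal arcs in an isotopic copy of $\tau^2$. Such a link is determined up to isotopy by the number of its points on each edge and by which pairs of points are joined in each face. So $K$ belongs to a finite list of isotopy classes that depends only on $\tau$. It suffices to prove the theorem for the flows that, after an isotopy, give one fixed link $K$. Let $E$ be its exterior.

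The monodromies in (L2) have finite order, so their suspensions are Seifert fibrations of the polygon bundles, and $\gamma\cup\delta$ is a union of fibers. An essential simple closed curve in a fibered annulus or M\"obius band is isotopic to a fiber, so we may assume that $K$ is a union of fibers too. Truncate the cusps far out and add a collar. This gives a fibered tubular neighborhood $V$ of $\gamma$ containing $\delta\cup K$ in its interior. Remove a thin fibered neighborhood of $K$ from $V$ to obtain $X\subset E$. Since $K$ meets every side of every polygon, each component of $X$ is the mapping torus of a periodic map of a disk with at least three holes. So its base orbifold has negative Euler characteristic, and $\partial X$ is incompressible in $X$.

We check the other hypotheses of Theorem \ref{jsj}. By (L1), $M$ is $P^2$-irreducible. So is $E$, because no component of $K$ lies in a ball. Each component of $\partial X$ bounds a tube around a curve of infinite order in $\pi_1M$, so a compressing disk for it in $E$ is bounded by a meridian of that tube. The disk cannot lie inside the tube, since it would then lie in $X$. It cannot lie outside, since it would extend to a sphere meeting the core of the tube once. Thus $\partial X$, which includes $\partial E$, is incompressible in $E$.

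By Theorem \ref{jsj}, $\gamma\cup\delta$ is isotopic to a union of fibers of a Seifert manifold $\Sigma$ that depends only on $K$. If $K$ has $k$ components, then there are $k$ boundary leaves, each with at most two ends. So $\gamma$ has at most $k$ components and $\delta$ has at most $2k$. Up to isotopy, there are finitely many ways to place at most $3k$ points, each marked $\gamma$ or $\delta$, in the compact base orbifold of $\Sigma$. Isotopies of the base lift to $\Sigma$, so there are finitely many possibilities for $(\gamma,\delta)$.
\end{proof}

\begin{remark}
Lemmas \ref{finite} and \ref{normal} and Step 2 of Lemma \ref{loop} are all that is needed to replace Gabai's theorem. If $\Lambda$ is already normal, one can declare every tetrahedron to be near every gap. Lemma \ref{count} and Step 1 then produce $K$ by themselves.
\end{remark}

\section{An Effective Bound}\label{sec:effective}

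When $M$ is orientable, the link $K$ is already the link of degeneracy curves, and Theorem \ref{jsj} is not needed to control it.

\begin{proof}[Proof of Theorem \ref{effective}]
Each monodromy in (L2) is now a rotation, so the boundary leaves are annuli. Hence $K$ is isotopic to the link swept out by the midpoints of the sides of the polygons. In each $p$-gon, push these points toward the center and rotate them by $\pi/p$. This motion commutes with the monodromy, so it gives an isotopy from $K$ to $\delta$. By Lemma \ref{loop}, $K$ lies in $Z$, which has at most $96t$ normal arcs.
\end{proof}

\section{Further Questions}\label{sec:questions}

For atoroidal $M$, Li also shows that the guts have finitely many combinatorial types in Gabai's triangulation \cite[Theorem B]{Li}. We do not reprove that result: our argument controls one curve on each boundary leaf, and not the area of the guts.

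\begin{question}
For atoroidal $M$ and an arbitrary triangulation, is there an explicit bound on the complexity of the guts in terms of $t$?
\end{question}

The step from $K$ to $\gamma$ is the only one that we have not made quantitative.

\begin{question}
Can the singular orbits themselves always be isotoped to a union of at most $ct$ normal arcs, for a universal constant $c$?
\end{question}

\begin{thebibliography}{BTZ26}

\bibitem[BC26]{BC} J. Bowden and V. Colin, \emph{On the finiteness of Anosov flows on 3-manifolds via contact geometry}, arXiv:2609.03700.

\bibitem[BM25]{BM} T. Barthelm\'e and K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[Bri95]{Brittenham} M. Brittenham, \emph{Essential laminations and Haken normal form}, Pacific J. Math. \textbf{168} (1995), 217--234.

\bibitem[BS87]{BS} F. Bonahon and L. C. Siebenmann, \emph{The characteristic toric splitting of irreducible compact 3-orbifolds}, Math. Ann. \textbf{278} (1987), 441--479.

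\bibitem[BTZ26]{BTZ} T. Barthelm\'e, C. C. Tsang and J. Zung, \emph{Finiteness of veering triangulations}, arXiv:2607.10398.

\bibitem[Cal07]{Calegari} D. Calegari, \emph{Foliations and the geometry of 3-manifolds}, Oxford University Press, 2007.

\bibitem[Gab99]{Gabai} D. Gabai, \emph{Essential laminations and Kneser normal form}, J. Differential Geom. \textbf{53} (1999), 517--574.

\bibitem[GK98]{GK} D. Gabai and W. H. Kazez, \emph{The finiteness of the mapping class group for atoroidal 3-manifolds with genuine laminations}, J. Differential Geom. \textbf{50} (1998), 123--127.

\bibitem[GL26]{GL} D. Gabai and L. Q. Li, \emph{Finiteness of Anosov and pseudo-Anosov flows on hyperbolic 3-manifolds}, arXiv:2610.24190.

\bibitem[GO89]{GO} D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. (2) \textbf{130} (1989), 41--73.

\bibitem[Hak61]{Haken} W. Haken, \emph{Theorie der Normalfl\"achen}, Acta Math. \textbf{105} (1961), 245--375.

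\bibitem[Jac80]{Jaco} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem[Joh79]{Johannson} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Mathematics 761, Springer, 1979.

\bibitem[JS79]{JS} W. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no. 220.

\bibitem[Kne29]{Kneser} H. Kneser, \emph{Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten}, Jahresber. Deutsch. Math.-Verein. \textbf{38} (1929), 248--260.

\bibitem[Li26]{Li} L. Q. Li, \emph{Finiteness of singular orbits of pseudo-Anosov flows}, arXiv:2608.11377.

\bibitem[LP19]{LP} M. Lackenby and J. S. Purcell, \emph{The triangulation complexity of fibred 3-manifolds}, arXiv:1910.10914.

\end{thebibliography}

\end{document}
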